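# On the limit of time-splitting methods for gradient flows with nonsmooth energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study split-step schemes for gradient systems whose dual dissipation potential is a sum, in the case where the energy has a multi-valued subdifferential. It is known that such schemes may then miss the effective gradient flow. We determine what they do instead. If the substeps are nonexpansive in a common norm and the energy is of piecewise affine type, the whole family of approximations converges, with a dimension-free rate. The limit is a contraction semigroup with an explicit generator, in which every mechanism has its own force. No compactness is needed, and the theory covers Hele-Shaw flows driven by arbitrary symmetric Markov generators. Without stability there may be no limit, already for the $\ell^1$ norm on $\mathbb R^3$ and two quadratic dissipation potentials. In higher dimension, convergence to the effective flow is undecidable.

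## 1 Introduction

A generalized gradient system $(X,\mathcal E,\mathcal R)$ consists of a Banach space, an energy and a convex dissipation potential. When two dissipation mechanisms act together, the dual potential is a sum $\mathcal R^*=\mathcal R_1^*+\mathcal R_2^*$. The evolution is then governed by the *effective equation*

$$u'=\mathrm D\mathcal R_1^*(-\xi)+\mathrm D\mathcal R_2^*(-\xi),\qquad \xi\in\partial\mathcal E(u).\tag{1.1}$$

### The time-splitting problem

A splitting method lets the two mechanisms act in turn, each for a time $\tau$. One may concatenate the exact flows. One may also use *Alternating Minimizing Movements* (AMM), in which one cycle $u_0\mapsto u_1\mapsto u_2$ is given by

$$u_j\in\operatorname*{Argmin}_{u}\Big\{\tau\mathcal R_j\Big(\frac{u-u_{j-1}}\tau\Big)+\mathcal E(u)\Big\},\qquad j=1,2.\tag{1.2}$$

Mielke, Rossi and Stephan [MRS25] proved that both methods converge, along subsequences, to solutions of (1.1) if $\partial\mathcal E$ is single-valued. In [MRS26] they treat AMM for any number of mechanisms, under a compatibility condition which again provides a common force $\xi$.

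Some such condition is needed. For $\mathcal E(u)=\max\{|u_1|,|u_2|\}$ on $\mathbb R^2$, the split-step solution travels along the diagonal at the wrong speed [MRS25, Sec. 4.1]. The remark following that example leaves the passage to the limit open, and suggests EDP convergence as a possible approach.

This leads to the two questions addressed here. Does the scheme have a limit when there is no common force? If it does, which equation does the limit solve?

### Our analysis

For a convex energy, let $N(\xi)=\{u:\xi\in\partial\mathcal E(u)\}$ be the set of states that can carry the force $\xi$. The limit equation for AMM turns out to be

$$u'=v_1+v_2,\qquad v_j=\mathrm D\mathcal R_j^*(-\xi_j),\qquad \xi_j\in\partial\mathcal E(u),\qquad v_2\in\mathbb R_+\big(N(\xi_2)-N(\xi_1)\big).\tag{1.3}$$

Each mechanism selects its own force. The last condition, which we call the *exchange rule*, couples the two selections and makes the problem well posed.

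**Theorem A** (Theorems 3.2 and 3.3). *Let the energy be convex and piecewise affine, or of $L^1$ type. Suppose that the substeps are nonexpansive in a common norm and satisfy a bound on the length of a cycle. Then (1.3) generates a contraction semigroup. The whole AMM family converges to it strongly and locally uniformly in time, with error $O(\tau^{1/3})$ for a dense set of initial data. Convergence also holds for any number of mechanisms, for Strang-type schemes and for exact flows. For the discrete schemes it persists under Lipschitz perturbations.*

For example, dimension splitting for the Hele-Shaw problem converges in $L^1$ for every nonnegative initial datum, but to a free boundary problem with two pressures. In general, (1.3) is not a gradient system with a load-independent dissipation potential, because its response to a load violates Onsager symmetry (Section 4.1).

The proof does not use the energy-dissipation balance. Its starting point is that a cycle of the scheme can be contracted toward a nearby state carrying all of its forces. The result is an exact cycle with a smaller time step and the same velocity. This compares different time steps without any compactness.

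Stability cannot be dropped, even for the simplest energy of the same class.

**Theorem B** (Theorems 6.2 and 6.3, Corollary 6.4). *Let $\mathcal E$ be the $\ell^1$ norm on $\mathbb R^n$, and let $\mathcal R_1,\mathcal R_2$ be positive definite quadratic forms.*

1. *For $n=3$, the limit points of AMM from a single initial datum can fill an infinite-dimensional set of curves.*
2. *For both splitting methods, the deviation from the effective flow can reproduce the time averages of any bounded orbit of a recurrence $r_{k+1}=Wr_k^+$.*
3. *For some fixed $n$, no algorithm decides from rational data whether these methods converge to the effective flow.*

In particular, no algorithmically checkable condition can replace those of [MRS25, MRS26] by a necessary and sufficient one.

We use equidistant time steps throughout. We make no claim for general convex energies. For exact flows, we identify the limit only as a limit of semigroups with explicit generators.

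### Connection to earlier work

The product formulas of [KaM78, ClM11] split the energy and keep the metric. For nonexpansive schemes, Brezis and Pazy [BrP72] reduce convergence to the convergence of resolvents. We follow their reduction, using the recursion of Crandall and Liggett [CrL71]. What is new is the proof that the resolvents converge, and the identification of the generator, which is not that of the effective flow. A finite-dimensional precursor is Kohlberg's theorem that nonexpansive piecewise affine maps have an asymptotic velocity [Koh80].

Our stability conditions go back to [HaR81, BrS73], and the bound on the cycle length uses an estimate of Lewy–Stampacchia type [LeS70]. Erratic sliding caused by time discretization was observed in [JKS16] for general discontinuous vector fields. Simulation of machines by piecewise affine dynamics is classical [SiS95], and Gamarnik and Katz [GaK10] encode counter machines in a Skorokhod problem. In Theorem B the energy is one fixed norm, and each of the three flows involved is a Hilbert-space contraction.

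**Plan of the paper.** Section 2 contains the assumptions and Section 3 the convergence results. Section 4 verifies the assumptions in three classes of examples. The convergence results are proved in Section 5, and Section 6 treats unstable schemes. Appendix A contains a lemma on Markov generators.

## 2 Setup and assumptions

Let $X$ be a real Banach space and let $\mathcal H:X\to\mathbb R$ be convex and continuous. This is the nonsmooth part of the energy. The sets $N(\xi)=\{u:\xi\in\partial\mathcal H(u)\}$ are convex.

We describe $q$ mechanisms by their kinetic relations $A_j:D(A_j)\subset X^*\to X$. For a gradient system, $A_j\xi=\mathrm D\mathcal R_j^*(-\xi)$. We also allow drifts $b=(b_1,\dots,b_q)\in X^q$ and set $|b|=\sum_j\|b_j\|$. If $\mathcal R_j^*(\xi)=\frac12\langle\xi,K_j\xi\rangle$, the energy $\mathcal H-\langle f,\cdot\rangle$ corresponds to $A_j=-K_j$ and $b_j=K_jf$.

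**Hypothesis 2.1 (Stability).** For each $j$, the set $D_j=\{u:\partial\mathcal H(u)\cap D(A_j)\ne\emptyset\}$ is dense in $X$. For all $h>0$ and $g\in X$, the problem

$$u=g+hA_j\xi,\qquad \xi\in\partial\mathcal H(u)\cap D(A_j)\tag{2.1}$$

has a solution. Any solutions $u,\tilde u$ for data $g,\tilde g$ satisfy $\|u-\tilde u\|\le\|g-\tilde g\|$.

Problem (2.1) is the Euler–Lagrange equation of a minimization step as in (1.2).

A *scheme* is a finite list $(j_l,\theta_l)_{l=1}^r$ with $\theta_l>0$ and $\sum_{l:\,j_l=j}\theta_l=1$ for each $j$. AMM is the list $(1,1),(2,1)$, and its Strang version is $(1,\frac12),(2,1),(1,\frac12)$.

A *cycle with step $\tau$* consists of states $u_0,\dots,u_r$ and forces $\xi_1,\dots,\xi_r$ such that

$$u_l=u_{l-1}+\theta_l\tau\,(A_{j_l}\xi_l+b_{j_l}),\qquad u_l\in N(\xi_l),\qquad l=1,\dots,r.\tag{2.2}$$

Its *velocity* is $v=(u_r-u_0)/\tau$. By Hypothesis 2.1, the map $T_\tau:u_0\mapsto u_r$ is well defined and nonexpansive on $X$. The split-step solution starting from $u^0$ is

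$$U_\tau(t)=T_\tau^{\lfloor t/\tau\rfloor}u^0 .$$

**Hypothesis 2.2 (Common faces).** There are $H\ge0$ and $\delta\in(0,\infty]$ with the following property. Whenever finitely many states $u_1,\dots,u_r$ satisfy $\ell:=\sum_{l=2}^r\|u_l-u_{l-1}\|\le\delta$, there exists $\bar u\in X$ with

$$\partial\mathcal H(u_l)\subset\partial\mathcal H(\bar u)\ \text{ for all } l,\qquad \|\bar u-u_r\|\le H\ell .$$

**Hypothesis 2.3 (Length of a cycle).** There is $V>0$ such that, for all schemes and drifts, every cycle satisfies

$$\sum_{l=1}^r\|u_l-u_{l-1}\|\le\tau\big(\|v\|+V_b\big),\qquad V_b:=V(1+|b|).$$

The last hypothesis is automatic if each $A_j$ is bounded on the range of $\partial\mathcal H$.

**Lemma 2.4.** *Hypothesis 2.2 holds if $\mathcal H=\max_{i\in I}a_i$ for finitely many continuous affine functions $a_i$.*

*Proof.* Let $J$ be the set of indices that are active at one or more of the $u_l$. Consider the system $a_i(\bar u)\ge a_k(\bar u)$ for $i\in J$ and $k\in I$. Any solution $\bar u$ has the required subdifferential. The state $u_r$ violates these inequalities by at most $C\ell$, where $C$ depends only on $\mathcal H$.

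The system factors through a finite-dimensional quotient of $X$. If it is infeasible, Farkas' lemma bounds its maximal violation from below by a positive constant. There are finitely many sets $J$, so this case is excluded for small $\delta$.

For a feasible finite system of linear inequalities, the distance to the solution set is at most a constant times the maximal violation [Hof52]. Taking the largest of these constants over $J$ gives $H$. ∎

## 3 The limit equation and the convergence result

**Definition 3.1.** Fix a scheme and a drift. For $u\in X$, let $\mathcal B(u)$ be the set of velocities of all cycles, with any step, whose forces all belong to $\partial\mathcal H(u)$.

For AMM, a cycle with forces $\xi_1,\xi_2$ exists if and only if $\tau(A_2\xi_2+b_2)\in N(\xi_2)-N(\xi_1)$ for some $\tau>0$. Hence, for $b=0$, the inclusion $u'\in\mathcal B(u)$ is exactly (1.3).

An operator $\mathcal B$ is *dissipative* if

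$$\|u-\tilde u\|\le\|u-\tilde u-\lambda(v-\tilde v)\|\qquad\text{for all }\lambda>0,\ v\in\mathcal B(u),\ \tilde v\in\mathcal B(\tilde u).$$

It is *m-dissipative* if, in addition, every $I-\lambda\mathcal B$ is onto. Suppose that $\mathcal B$ is m-dissipative with dense domain. By [CrL71], $(I-\lambda\mathcal B)^{-\lfloor t/\lambda\rfloor}u^0$ then converges as $\lambda\to0$, locally uniformly in $t$. The limits $S(t)u^0$ form a continuous contraction semigroup and are called the *mild solutions* of $u'\in\mathcal B(u)$.

In particular, each single mechanism $A_j\circ\partial\mathcal H+b_j$ generates a semigroup $S_j$, its *exact flow*.

**Theorem 3.2 (Convergence of stable schemes).** *Assume Hypotheses 2.1–2.3. Fix a scheme, a drift $b$ and $T>0$.*

1. *The graph closure $\overline{\mathcal B}$ is m-dissipative and has dense domain. Let $S$ be its semigroup.*
2. *For every $u^0\in X$, we have $U_\tau\to S(\cdot)u^0$ uniformly on $[0,T]$ as $\tau\to0$.*
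3. *The set $\mathcal D=\bigcap_jD_j$ is dense. Let $u^0\in\mathcal D$, choose $\xi_j^0\in\partial\mathcal H(u^0)\cap D(A_j)$, and put $M=\sum_j\|A_j\xi^0_j+b_j\|$. If $\tau\le\min\{T,\delta/(M+V_b)\}$, then*

$$\sup_{t\in[0,T]}\|U_\tau(t)-S(t)u^0\|\le\big(3M+2H(M+V_b)\big)\,T^{2/3}\tau^{1/3}.\tag{3.1}$$

4. *The products $(S_q(\tau)\cdots S_1(\tau))^{\lfloor t/\tau\rfloor}u^0$ of the exact flows also converge uniformly for every $u^0$, with the bound (3.1) for $u^0\in\mathcal D$. Their limit is $\lim_{\nu\to\infty}S^\nu(t)u^0$. Here $S^\nu$ belongs to the scheme in which each mechanism makes $\nu$ consecutive equal substeps.*

Next we allow a smooth, possibly nonconvex and time-dependent part $\mathcal E_0$ of the energy. For quadratic potentials it produces the drifts $F_j(t,u)=-K_j\mathrm D\mathcal E_0(t,u)$.

Fix $u^0$. For a step function $b:[0,T]\to X^q$, let $\mathcal S[b]$ be the curve obtained by concatenating the semigroups of Theorem 3.2. We shall see that

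$$\|\mathcal S[b](t)-\mathcal S[\tilde b](t)\|\le\int_0^t|b-\tilde b|\,\mathrm ds .\tag{3.2}$$

Thus $\mathcal S$ extends to continuous $b$.

**Theorem 3.3 (Smooth perturbations).** *Assume Hypotheses 2.1–2.3. Let $F_j:[0,T]\times X\to X$ be continuous, and Lipschitz in $u$ uniformly in $t$. In (2.2), replace $b_{j_l}$ by $F_{j_l}(t,u_l)$, where $t$ is any time in the current cycle. Then the split-step solutions converge uniformly to the unique continuous curve $u$ with $u=\mathcal S[F(\cdot,u)]$.*

## 4 Three classes of examples

In Sections 4.1 and 4.2, $\mathcal H$ is piecewise affine and $\mathcal R_j^*$ is convex and $C^1$. Then $\operatorname{dom}\mathcal H^*$ is compact, so Hypothesis 2.3 holds. Lemma 2.4 gives Hypothesis 2.2, and $D_j=X$. A minimizer of $\xi\mapsto h\mathcal R_j^*(-\xi)+\mathcal H^*(\xi)-\langle\xi,g\rangle$ solves (2.1). Only nonexpansiveness remains to be checked.

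### 4.1 Weakly coupled kinks

Let $X$ be a Hilbert space with norm $|\cdot|$. Let $\mathcal H(u)=\sum_{i=1}^m\varphi_i(\langle c_i,u\rangle)$ with convex piecewise affine $\varphi_i$. Let $A_j=-K_j$ with $K_j$ bounded, symmetric and nonnegative, and put $G^j_{ik}=\langle c_i,K_jc_k\rangle$.

**Proposition 4.1.** *Suppose that there are weights $w_i>0$ with $w_kG^j_{kk}>\sum_{i\ne k}w_i|G^j_{ik}|$ for all $j,k$. Then Theorems 3.2 and 3.3 apply, in an equivalent norm.*

*Proof.* Take two solutions of (2.1), with forces $\sum\vartheta_ic_i$ and $\sum\tilde\vartheta_ic_i$. Put $x_i=\langle c_i,u-\tilde u\rangle$ and $\eta_i=h(\vartheta_i-\tilde\vartheta_i)$. Then $x_i\eta_i\ge0$ by monotonicity, so

$$|x_i|+G^j_{ii}|\eta_i|=|x_i+G^j_{ii}\eta_i|\le|\langle c_i,g-\tilde g\rangle|+\sum_{k\ne i}|G^j_{ik}||\eta_k| .$$

Moreover, $|u-\tilde u|\le|g-\tilde g|+\sum_k|K_jc_k||\eta_k|$. For small $\varepsilon>0$, all steps are therefore nonexpansive in the norm $\sum_iw_i|\langle c_i,u\rangle|+\varepsilon|u|$. ∎

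This covers the counterexample of [MRS25] for all positive diagonal $K_j$, since $\max\{|u_1|,|u_2|\}=\frac12|u_1+u_2|+\frac12|u_1-u_2|$.

It also covers a single kink $\mathcal H(u)=|\langle c,u\rangle|$ whenever $g_j:=\langle c,K_jc\rangle>0$. We solve (1.3) in this case, for AMM with a load $f$ and $\langle c,u^0\rangle=0$. Put $\mu_j=\langle c,K_jf\rangle/g_j$. The partial velocities are $v_j=K_j(f-\vartheta_jc)$ with $|\vartheta_j|\le1$.

- **(i)** If $|\mu_1|,|\mu_2|\le1$, take $\vartheta_j=\mu_j$. Both mechanisms slide along the kink.
- **(ii)** If $\mu_1>1$ and $\vartheta_2:=\mu_2+g_1(\mu_1-1)/g_2\in(-1,1)$, take $\vartheta_1=1$. The first mechanism leaves the kink and the second returns to it.

In both cases the exchange rule holds and $v=v_1+v_2$ is orthogonal to $c$. Hence $v\in\mathcal B(u^0+tv)$ for all $t$, and the limit is $u^0+tv$. Case (i) reproduces the speed found in [MRS25].

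**Remark 4.2 (Loss of the gradient structure).** Let $K_1c$ and $K_2c$ be linearly independent, and put $K=K_1+K_2$. Then (ii) holds for a nonempty open set of loads. On this set,

$$v=Kf-K_1c-\frac{\langle Kc,f\rangle-g_1}{g_2}\,K_2c .$$

The linear part of $f\mapsto v$ is not symmetric.

By contrast, in any gradient system $(X,\mathcal H-\langle f,\cdot\rangle,\mathcal R)$, a motion along the kink satisfies $f\in\partial(\mathcal R+\mathcal H)(v)$. Then $v$ is a subgradient at $f$ of the convex function $(\mathcal R+\mathcal H)^*$, and an affine selection of such subgradients has a symmetric linear part. So no load-independent potential $\mathcal R(v)$ produces the splitting limit.

### 4.2 Total variation on graphs

Let $X=\mathbb R^n$ and $\mathcal H(u)=\sum_{i<k}a_{ik}|u_i-u_k|$ with $a_{ik}\ge0$. Let $\mathcal R_j^*(\xi)=\sum_i\rho_{ji}(\xi_i)$ with convex $\rho_{ji}\in C^1(\mathbb R)$. This includes nonquadratic potentials, and block structures, for which some $\rho_{ji}$ vanish.

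**Proposition 4.3.** *Theorems 3.2 and 3.3 apply in the maximum norm.*

*Proof.* For two solutions of (2.1), put $w=(u-\tilde u-\|g-\tilde g\|_\infty)^+$. Summing over the edges and using monotonicity of the sign graph gives $\langle\xi-\tilde\xi,w\rangle\ge0$. If $w_i>0$, then (2.1) yields $\rho_{ji}'(-\xi_i)>\rho_{ji}'(-\tilde\xi_i)$, so that $\xi_i<\tilde\xi_i$. Hence $w=0$. Exchanging the two solutions concludes the proof. ∎

### 4.3 Markov generators and the Hele-Shaw problem

Let $(\Omega,\mu)$ be a finite measure space and $X=L^1(\Omega,\mu)$. We call $K$ a *Markov generator* if $P_t=e^{-tK}$ is a strongly continuous semigroup of positive contractions on $L^1$ that is symmetric, that is, $\int\phi\,P_tg=\int g\,P_t\phi$ for $\phi\in L^\infty$ and $g\in L^1$.

Let $K_1,\dots,K_q$ be Markov generators, and let $\psi_-\le\psi_+$ belong to $L^\infty\cap\bigcap_jD(K_j)$. Define

$$\mathcal H(u)=\int_\Omega(\psi_+u^+-\psi_-u^-)\,\mathrm d\mu,\qquad A_j=-K_j\ \text{ on }D(K_j)\cap L^\infty .$$

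Then $\xi\in\partial\mathcal H(u)$ means that $\psi_-\le\xi\le\psi_+$ and $\xi=\psi_\pm$ on $\{\pm u>0\}$. The operators $K_j$ may be unbounded, degenerate or nonlocal.

**Theorem 4.4.** *Hypotheses 2.1–2.3 hold, with $H=1$ and $\delta=\infty$.*

*Proof.* Lemma A.1 gives Hypothesis 2.1.

For Hypothesis 2.2, take $\bar u=\min_lu_l^+-\min_lu_l^-$. Then $\{\pm\bar u>0\}\subset\{\pm u_l>0\}$ for all $l$, and $|\bar u-u_r|\le\sum_{l\ge2}|u_l-u_{l-1}|$ pointwise.

By Lemma A.1, every cycle satisfies

$$u_l^\pm-u_{l-1}^\pm\le c_l^\pm:=\theta_l\tau\big(|b_{j_l}|+|K_{j_l}\psi_\pm|\big).$$

Since $|a|=2a^+-a$, it follows that $\sum_l|u_l^\pm-u_{l-1}^\pm|\le|u_r^\pm-u_0^\pm|+2\sum_lc_l^\pm$. We add the inequalities for the two signs, use $|a-a'|=|a^+-a'^+|+|a^--a'^-|$, and integrate. This gives Hypothesis 2.3. ∎

**Example 4.5 (Dimension splitting).** Let $\Omega=(0,1)^2$ and $K_j=-\partial_j^2$ with Neumann conditions. Take $\psi_+=\psi\in C_c^\infty(\Omega)$, $\psi_-\equiv\min\psi$, $b=0$ and $u^0\ge0$. By Lemma A.1, all steps preserve nonnegativity.

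In terms of the pressure $p=\psi-\xi$, the effective equation is the Hele-Shaw problem for the unoccupied volume $u$:

$$\partial_tu=\Delta(\psi-p),\qquad u,p\ge0,\qquad up=0 .$$

Since $\psi\in\partial\mathcal H(u^0)$, estimate (3.1) holds for every nonnegative $u^0\in L^1$. All states used in its proof are then nonnegative. The AMM limit is therefore the mild solution of

$$\partial_tu=v_1+v_2,\qquad v_j=\partial_j^2(\psi-p_j),\qquad u,p_j\ge0,\qquad up_j=0,\qquad p_2v_2^+=p_1v_2^-=0 .$$

The two evolutions differ. Let $\psi\le0$ be supported in two squares whose projections onto each axis are disjoint. Let its minima on these squares be $-1$ and $-2$, with the value $-1$ attained on an open subset $\omega$ of the first square. Take $u^0=1_\omega$.

The functions $\xi_j=\min_{x_j}\psi$ belong to $\partial\mathcal H(u^0)$ and satisfy $K_j\xi_j=0$. Thus the splitting limit is stationary. A stationary effective solution would require a constant $\xi\le\psi$ equal to $-1$ on $\omega$, and there is none.

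## 5 Convergence proof

We first contract cycles, then pass to the limit in the resolvents, and finally compare the scheme with their iterates.

### 5.1 Contracting a cycle

**Claim 1.** *Consider a cycle with step $\tau$ and velocity $v$, and let $\bar u\in\bigcap_{l=1}^rN(\xi_l)$. For $0<\sigma\le\tau$, the states $\bar u+\frac\sigma\tau(u_l-\bar u)$ form a cycle with step $\sigma$ that has the same forces and the same velocity. If $\tau(\|v\|+V_b)\le\delta$, such a $\bar u$ exists, with*

$$v\in\mathcal B(\bar u),\qquad\|\bar u-u_r\|\le H\tau(\|v\|+V_b).\tag{5.1}$$

Indeed, the increments are multiplied by $\sigma/\tau$. For $l\ge1$, the new $l$-th state lies in $N(\xi_l)$ by convexity. The last assertion follows from Hypotheses 2.2 and 2.3.

### 5.2 The resolvents

We first show that $\mathcal D$ is dense. Given $u\in X$, choose $u_j\in D_j$ close to $u$. Hypothesis 2.2 provides a nearby $\bar u$ with $\partial\mathcal H(\bar u)\supset\partial\mathcal H(u_j)$ for all $j$. Then $\bar u\in\mathcal D$.

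Fix $u^0\in\mathcal D$, and put $v_j^0=A_j\xi_j^0+b_j$. A substep of length $h$ for mechanism $j$ maps $u^0-hv_j^0$ to $u^0$. Hence it moves $u^0$ by at most $h\|v_j^0\|$. Since the substeps are nonexpansive,

$$\|T_\tau u^0-u^0\|\le\tau M.\tag{5.2}$$

For $\lambda\ge\tau$ and $g\in X$, the contraction principle gives a unique solution $u=:R_\lambda^\tau g$ of

$$u=T_\tau\Big(\frac\tau\lambda\,g+\Big(1-\frac\tau\lambda\Big)u\Big).\tag{5.3}$$

Equivalently, $u$ is the endpoint of a cycle with step $\tau$ and velocity $(u-g)/\lambda$. It follows from (5.2) and (5.3) that

$$\|R^\tau_\lambda g-R^\tau_\lambda\tilde g\|\le\|g-\tilde g\|,\qquad\|R_\lambda^\tau u^0-u^0\|\le\lambda M.\tag{5.4}$$

**Claim 2.** *$\overline{\mathcal B}$ is m-dissipative with dense domain. Put $R_\lambda=(I-\lambda\overline{\mathcal B})^{-1}$ and $v=(R^\tau_\lambda g-g)/\lambda$. If $\tau(\|v\|+V_b)\le\delta$, then*

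$$\|R^\tau_\lambda g-R_\lambda g\|\le2H\tau(\|v\|+V_b).\tag{5.5}$$

*Step 1: Dissipativity.* Let $v\in\mathcal B(u)$. By Claim 1, for all small $\sigma$ there is a cycle with step $\sigma$ and velocity $v$, whose endpoint $u^\sigma$ tends to $u$ as $\sigma\to0$. Thus $u^\sigma=R_\lambda^\sigma(u^\sigma-\lambda v)$. We apply (5.4) to two such families and let $\sigma\to0$. This shows that $\mathcal B$ is dissipative, and hence so is $\overline{\mathcal B}$.

*Step 2: Range condition.* Fix $g$ and $\lambda$. Put $u=R_\lambda^\tau g$ and $v=(u-g)/\lambda$. By (5.4), $v$ stays bounded as $\tau\to0$. For small $\tau$, Claim 1 provides $\bar u$ as in (5.1), and

$$\bar u-\lambda v=g+(\bar u-u).$$

Therefore $I-\lambda\mathcal B$ has dense range. The range of $I-\lambda\overline{\mathcal B}$ is closed by dissipativity, so it equals $X$.

*Step 3: The estimate.* The last identity says that $\bar u=R_\lambda(g+\bar u-u)$. Hence $\|u-R_\lambda g\|\le2\|\bar u-u\|$, which gives (5.5). Together with (5.4), this yields $\|R_\lambda u^0-u^0\|\le\lambda M$. Since $\mathcal D$ is dense, so is the domain of $\overline{\mathcal B}$.

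### 5.3 Conclusion of the proof of Theorem 3.2

Claim 2 proves part 1. For $u^0\in\mathcal D$, put

$$w_n=(R_\lambda^\tau)^nu^0,\qquad a_{k,n}=\|T_\tau^ku^0-w_n\|,\qquad p=\tau/\lambda .$$

By (5.2)–(5.4), we have $a_{k,0}\le k\tau M$ and $a_{0,n}\le n\lambda M$. For $k,n\ge1$, equation (5.3) gives

$$a_{k,n}\le p\,a_{k-1,n-1}+(1-p)\,a_{k-1,n}.$$

For $d=k\tau-n\lambda$ we have the identity

$$p(d-\tau+\lambda)^2+(1-p)(d-\tau)^2=d^2+\tau(\lambda-\tau).$$

Convexity of the square and induction on $k$ then give

$$a_{k,n}^2\le M^2\big((k\tau-n\lambda)^2+k\tau\lambda\big).$$

By (5.4), $\|w_n-w_{n-1}\|\le\lambda M$. We may thus apply (5.5) at each $w_{n-1}$, which gives $\|w_n-R_\lambda^nu^0\|\le2nH\tau(M+V_b)$.

Now take $k=\lfloor t/\tau\rfloor$ and $n=\lfloor t/\lambda\rfloor$, with $\tau\le\lambda\le T$. Then $|k\tau-n\lambda|\le\lambda$, and

$$\|U_\tau(t)-R_\lambda^{\lfloor t/\lambda\rfloor}u^0\|\le M\sqrt{2T\lambda}+2H(M+V_b)\,\frac{T\tau}\lambda .\tag{5.6}$$

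Letting first $\tau\to0$ and then $\lambda\to0$ proves part 2 for $u^0\in\mathcal D$. Density and nonexpansiveness extend it to all of $X$.

Letting $\tau\to0$ in (5.6) also gives $\|S(t)u^0-R_\lambda^{\lfloor t/\lambda\rfloor}u^0\|\le M\sqrt{2T\lambda}$. We add this to (5.6) and choose $\lambda=T^{1/3}\tau^{2/3}$. This proves (3.1).

For part 4, note that the constants in (3.1) do not depend on the scheme. Let $U^\nu_\tau$ be the split-step solutions with $\nu$ substeps per mechanism. For fixed $\tau$, they converge to the product of the exact flows as $\nu\to\infty$, by [CrL71]. Hence, for $u^0\in\mathcal D$, (3.1) shows that $S^\nu(\cdot)u^0$ is uniformly Cauchy, and (3.1) passes to the limit $\nu\to\infty$. General initial data follow by density. ∎

### 5.4 Proof of Theorem 3.3

For time-dependent $b$, let $U_\tau^b$ be the solution that uses the drift $b(k\tau)$ in the $k$-th cycle. Hypothesis 2.1 gives

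$$\|U_\tau^b(t)-U_\tau^{\tilde b}(t)\|\le\tau\sum_{1\le k\le t/\tau}|b(k\tau)-\tilde b(k\tau)| .$$

If $b$ is a step function, we apply Theorem 3.2 successively on its intervals of constancy and obtain $U_\tau^b\to\mathcal S[b]$ uniformly. The last display then yields (3.2). By uniform approximation, it also extends the convergence to continuous $b$.

By (3.2) and Picard iteration, there is exactly one continuous $u$ with $u=\mathcal S[F(\cdot,u)]$. Put $b=F(\cdot,u)$. Then $U^b_\tau\to u$ uniformly. By Hypothesis 2.3, the intermediate states of the cycles of $U_\tau^b$ also converge uniformly to $u$.

Let $L$ be a Lipschitz constant of the $F_j$. For $L\tau<1$, the perturbed substeps are uniquely solvable by the contraction principle. Let $e_l$ be the distance between corresponding states of the perturbed scheme and of $U_\tau^b$. Then

$$e_l\le e_{l-1}+\theta_l\tau\,(Le_l+\omega_\tau),$$

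where $\omega_\tau\to0$ is independent of the cycle. The discrete Gronwall lemma concludes the proof. ∎

## 6 Splitting without stability

From now on, $\mathcal E(u)=\sum_i|u_i|$ on $\mathbb R^n$ and $\mathcal R_j^*(\xi)=\frac12\xi\cdot K_j\xi$, with symmetric positive definite $K_1,K_2$. The minimizers in (1.2) are unique. So are the individual flows and the effective flow [Bre73]. Inequalities and positive parts of vectors are understood componentwise.

### 6.1 Reduction to an obstacle problem

Let $n=m+1$. Choose symmetric positive definite $G_j\in\mathbb R^{m\times m}$, vectors $d_j\in\mathbb R^m$, and numbers $\Lambda>0$ and $\gamma>\max_jd_j\cdot G_j^{-1}d_j$. For $\xi=(\xi',\xi_n)$, define

$$\xi\cdot K_j\xi=\lambda\cdot G_j\lambda+2\xi_n\,d_j\cdot\lambda+\gamma\xi_n^2,\qquad\lambda=\Lambda(\xi_n\mathbf 1-\xi').\tag{6.1}$$

These forms are positive definite. We write states as $u=(\Lambda\tau x,s)$ and put $e=\mathbf 1\cdot u$.

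**Lemma 6.1.** *The following statements hold as long as $s$ remains positive.*

(a) *Suppose that $\tilde x=x+d_j+G_j\lambda\ge0$, $0\le\lambda\le2\Lambda\mathbf 1$ and $\lambda\cdot\tilde x=0$. Then the minimization step for mechanism $j$ is*

$$(x,e)\mapsto\big(\tilde x,\ e-\tau(\gamma+d_j\cdot\lambda)\big).$$

(b) *Let $L:[0,1]\to\mathbb R^m$ be Lipschitz, with $L(0)=0$ and $0\le L'\le2\Lambda\mathbf 1$. Suppose that $x(t)=x+td_j+G_jL(t)\ge0$ and $L'(t)\cdot x(t)=0$ almost everywhere. Then the exact flow for time $\tau$ is given by the same formula, with $\lambda=L(1)$.*

*Proof.* In (a), the force $\xi=(\mathbf 1-\lambda/\Lambda,1)$ is a subgradient of $\mathcal E$ at the new state. Differentiating (6.1) shows that the first $m$ components of $-K_j\xi$ are $\Lambda(d_j+G_j\lambda)$, and that $\mathbf 1\cdot K_j\xi=\gamma+d_j\cdot\lambda$. So the Euler–Lagrange equation holds. For (b), use $L'(t)$ in place of $\lambda$. ∎

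### 6.2 Non-convergence in three dimensions

**Theorem 6.2.** *Let $T=8$, $u^0=(4,0,200)$ and*

$$K_1=\begin{pmatrix}4&4&-2\\4&8&-8\\-2&-8&11\end{pmatrix},\qquad K_2=\begin{pmatrix}40&-12&-34\\-12&4&10\\-34&10&39\end{pmatrix}.$$

*The uniform limit points of the AMM solutions as $\tau\to0$ are exactly the Lipschitz curves with*

$$u(t)=(4-4t,\,0,\,200-15t)\ \text{ on }[0,1],\qquad u(t)=(0,0,s(t)),\quad\tfrac{29}2\le-s'\le\tfrac{65}4\ \text{ on }[1,8].$$

*The sequence with $\tau=T/N$ does not converge either.*

*Proof.* *Step 1: The cycle map.* The matrices arise from (6.1) with $\Lambda=2$, $\gamma=11$ and

$$G_1=\begin{pmatrix}1&1\\1&2\end{pmatrix},\quad d_1=\binom{-3}{-2},\qquad G_2=\begin{pmatrix}10&-3\\-3&1\end{pmatrix},\quad d_2=\binom3{-1}.$$

By Lemma 6.1(a), one cycle maps $x=(Y,0)$ to $(f(Y),0)$ and lowers $e$ by $\tau(22-w(Y))$. The multipliers $\lambda^1,\lambda^2$ and the quantity $w=-d_1\cdot\lambda^1-d_2\cdot\lambda^2$ are as follows.

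| Range | $\lambda^1$ | Intermediate $x$ | $\lambda^2$ | $f(Y)$ | $w(Y)$ |
|---|---|---|---|---|---|
| $0\le Y\le1$ | $(3-Y,\,0)$ | $(0,\,1-Y)$ | $(0,\,Y)$ | $3-3Y$ | $9-2Y$ |
| $1\le Y\le2$ | $(4-2Y,\,Y-1)$ | $(0,\,0)$ | $(0,\,1)$ | $0$ | $11-4Y$ |
| $Y\ge2$ | $(0,\,1)$ | $(Y-2,\,0)$ | $(0,\,1)$ | $Y-2$ | $3$ |

Since $e\ge204-22T=28$, the component $s$ stays positive for small $\tau$.

The orbit starts at $Y=2/\tau$, and $Y$ decreases by $2$ in each of the first $\lfloor1/\tau\rfloor$ cycles. This gives the formula on $[0,1]$. Afterwards $Y$ remains in $[0,3]$, so the first two components of $U_\tau$ are $O(\tau)$.

*Step 2: Bounds on the speed.* Put $\tilde w(Y)=w(Y)-\frac12(f(Y)-Y)$. Along any piece of an orbit in $[0,3]$, the sums of $w$ and $\tilde w$ differ by at most $\frac32$.

We have $\tilde w=\frac{15}2$ on $[0,1]$, $4\le\tilde w\le\frac{15}2$ on $[1,2]$, and $\tilde w=4$ on $[2,3]$. Since $f([1,3])\subset[0,1]$, at least one of any two consecutive values is $\frac{15}2$. Long averages of $22-w$ therefore lie asymptotically in $[\frac{29}2,\frac{65}4]$. So every limit point has the stated form.

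*Step 3: Every such curve occurs.* The map $f$ sends $[\frac23,1]$ onto $[0,1]$. We call this a *slow block*; it has one cycle, with $22-\tilde w=\frac{29}2$. The map $f^2$ sends $[0,\frac13]$ onto $[0,1]$ through $[2,3]$. We call this a *fast block*; it has two cycles, over which $22-\tilde w$ has mean $\frac{65}4$. Hence every finite sequence of blocks is realized by some starting point $Y^*\in[0,1]$.

Let $s$ be admissible, extended beyond $T$ with slope $-15$, and let $N\in\mathbb N$. We select blocks covering at least $8N$ cycles. After $k$ cycles, we choose a fast block if the accumulated sum of $22-\tilde w$ is below $N(185-s(1+k/N))$, and a slow block otherwise. The difference of these two quantities then stays bounded, independently of $N$.

Let $Y^*$ realize this sequence, and put $\tau=2/(2N+Y^*)$. The orbit reaches $Y^*$ after $N$ cycles, and $N\tau\to1$. Hence $U_\tau$ converges to the given curve as $N\to\infty$.

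*Step 4: The steps $\tau=T/N$.* The orbit now starts at $N/4$. For $N\equiv3\pmod 8$ it reaches the fixed point $\frac34$, and the speed is $\frac{29}2$. For $N\equiv0\pmod8$ it reaches the periodic orbit $0\mapsto3\mapsto1\mapsto0$, and the speed is $\frac{47}3$. ∎

Near these trajectories the energy is $|u_1|+|u_2|+u_3$. Thus two kinks can destroy convergence, whereas one cannot, by Proposition 4.1.

### 6.3 Universality and undecidability

**Theorem 6.3.** *Let $W\in\mathbb R^{d\times d}$, and let $(r_k)_{k\ge1}$ satisfy $r_{k+1}=Wr_k^+$ and $|r_k|_\infty\le P$ for some $P>0$. Put $n=4d+3$. There are $K_1,K_2$, an initial datum $u^0$ and $\kappa>0$ such that, for AMM and for exact flows alike,*

$$U_\tau(t)=u_{\rm eff}(t)+\kappa\,\tau\sum_{1\le k\le t/\tau}|r_k|_1\;\mathbf e_n+O(\tau)\qquad\text{uniformly on }[0,1].\tag{6.2}$$

*Here $u_{\rm eff}$ solves (1.1) and $\mathbf e_n$ is the last unit vector. If $W$, $r_1$ and $P$ are rational, then $K_1$, $K_2$ and $u^0$ are rational and computable from them.*

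*Proof.* *Step 1: The matrices.* Define

$$A_0=\begin{pmatrix}-W&-I\\W-I&0\\0&0\end{pmatrix}\in\mathbb R^{(2d+1)\times2d},\qquad B=P(1+\|A_0\|_\infty).$$

Put $\rho_0=B\mathbf 1$ and $\rho_k=(r_k,-r_k,0)$ for $k\ge1$. Let $A$ be the square matrix obtained from $A_0$ by appending the column $-A_0\mathbf 1-\rho_1/B$. Then

$$\rho_k\le B\mathbf 1,\qquad\rho_{k+1}=-\rho_k^--A\rho_k^+\qquad\text{for all }k\ge0.\tag{6.3}$$

For $k=0$ this follows from the choice of the last column. For $k\ge1$ it follows from $\rho_k^+=(r_k^+,r_k^-,0)$ and $\rho_k^-=(r_k^-,r_k^+,0)$.

We use (6.1) with $x=(y,z)\in\mathbb R^{2d+1}\times\mathbb R^{2d+1}$, $\Lambda=B$, a large integer $\gamma$, and

$$G_1=\begin{pmatrix}I&-I\\-I&2I\end{pmatrix},\qquad G_2=\begin{pmatrix}I+AA^\top&A\\A^\top&I\end{pmatrix},\qquad d_2=-d_1=B\binom{\mathbf 1}{-\mathbf 1}.$$

Both matrices are positive definite, since each has the identity as a Schur complement. Let $u^0=(2\gamma+1)\mathbf e_n$. As $d_1+d_2=0$, the effective solution is $u_{\rm eff}(t)=u^0-2\gamma t\,\mathbf e_n$, with force $\xi=\mathbf 1$.

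*Step 2: One cycle.* We claim that $x=(B\mathbf 1-\rho_k,0)$ after $k$ cycles. This holds for $k=0$. Assume it for $k$, and put

$$L(t)=\big(\rho_k-(1-t)B\mathbf 1\big)^+,\qquad t\in[0,1].$$

Then $L(0)=0$, $L(1)=\rho_k^+$ and $0\le L'\le B\mathbf 1$. By convexity, $0\le L(t)\le t\rho_k^+$.

For mechanism 1, the multiplier $(L,0)$ gives

$$y(t)=\big(\rho_k-(1-t)B\mathbf 1\big)^-,\qquad z(t)=tB\mathbf 1-L(t)\ge0 .$$

The endpoint is $(\rho_k^-,B\mathbf 1-\rho_k^+)$. Starting from there, mechanism 2 with the multiplier $(0,L)$ gives

$$y(t)=\rho_k^-+tB\mathbf 1+AL(t),\qquad z(t)=\big(\rho_k^+-(1-t)B\mathbf 1\big)^- .$$

We check that $y(t)\ge0$. For $k\ge1$, the last component of $L$ vanishes, so $|AL(t)|_\infty\le tP\|A_0\|_\infty\le tB$. For $k=0$, we have $L(t)=tB\mathbf 1$ and $y(t)=t(B\mathbf 1-\rho_1)$.

In both substeps, the complementarity conditions of Lemma 6.1(a) and (b) hold by the displayed formulas. By (6.3), the endpoint is $(B\mathbf 1-\rho_{k+1},0)$. This proves the claim for both methods.

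*Step 3: The energy.* The cycle lowers $e$ by $\tau(2\gamma-2B|\rho_k^+|_1)$, and $|\rho_k^+|_1=|r_k|_1$ for $k\ge1$. In particular, $e\ge1$ on $[0,1]$. Since $x$ is bounded, $s=e+O(\tau)$ is positive for small $\tau$. Summing over the cycles gives (6.2) with $\kappa=2B$. ∎

**Corollary 6.4.** *The following statements hold for AMM and for exact flows.*

1. *For $n=19$, there are $K_1,K_2,u^0$ such that $U_{1/N}(1)$ does not converge.*
2. *There is an $n$ for which no algorithm decides, given rational $K_1,K_2,u^0$, whether $U_{1/N}\to u_{\rm eff}$ on $[0,1]$.*

*Proof.* (1) Let $p_{k+1}=1-|2p_k-1|$ be an orbit of the tent map in $[0,1]$, and put $r_k=(1,p_k,p_k,2p_k-1)$. Since $p_{k+1}=2p_k-2(2p_k-1)^+$, the vector $r_{k+1}$ is a fixed linear function of $r_k^+$. Moreover, $|r_k|_1=2+2p_k-p_{k+1}$.

Every itinerary through $[0,\frac12]$ and $[\frac12,1]$ is realized by some orbit. Over a block of $\nu$ visits to the left half, $\sum p_k=O(1)$. Over a block of $\nu$ visits to the right half, $\sum p_k=\frac23\nu+O(1)$. If we alternate blocks of rapidly growing length, the averages of $|r_k|_1$ do not converge. Now apply (6.2).

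(2) A two-counter program is a finite list of instructions acting on counters $c_1,c_2\in\mathbb N_0$. Each instruction does one of the following:

- it increases a counter and jumps to a given instruction;
- it tests a counter, and jumps to $i'$ if the counter is zero, and otherwise decreases it and jumps to $i''$;
- it halts.

There is a fixed program for which halting, given the initial counters, is undecidable [Min67, Ch. 14].

We assign a block $(h,p_1,p_2)\in\mathbb R^3$ to each instruction. A configuration is encoded by giving the current block the value $(1,2^{-c_1},2^{-c_2})$ and all other blocks the value $0$. Let $r$ list, for every block, the seven numbers

$$h,\quad p_1,\quad p_2,\quad2p_1-h,\quad2p_2-h,\quad2p_1+p_2-2h,\quad2p_2+p_1-2h .$$

Then $|r|_\infty\le2$. The next configuration is the sum of the following contributions of the blocks. We describe them for the first counter; the second is symmetric.

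An increment sends $(h,p_1/2,p_2)$ to its target block. For a test, put

$$\alpha=(2p_1-h)^+,\qquad\beta=(2p_1+p_2-2h)^+ .$$

In the current block, $(\alpha,\beta)$ equals $(1,p_2)$ if $c_1=0$, and $(0,0)$ otherwise. The test sends $(\alpha,\alpha,\beta)$ to block $i'$ and $(h-\alpha,\,2(p_1-\alpha),\,p_2-\beta)$ to block $i''$. A halting instruction sends nothing.

All contributions are linear in $r^+$ and vanish for zero blocks. Hence $r_{k+1}=Wr_k^+$ for a fixed rational matrix $W$, and the input enters only through $r_1$.

If the program halts, then $r_k=0$ eventually, and (6.2) gives $U_\tau=u_{\rm eff}+O(\tau)$. Otherwise $|r_k|_1\ge1$ for all $k$, and the error at $t=1$ is at least $\kappa-O(\tau)$. Convergence to the effective flow is thus equivalent to halting. ∎

## Appendix A: The implicit step for a Markov generator

**Lemma A.1.** *Let $K$ be one of the generators in Section 4.3. Then $A=-K$ satisfies Hypothesis 2.1, and the solution of (2.1) obeys*

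$$-(g-hK\psi_-)^-\le u\le(g-hK\psi_+)^+ .\tag{A.1}$$

*In particular, $u^\pm\le g^\pm+h|K\psi_\pm|$.*

*Proof.* Put $K^\varepsilon=(I-P_\varepsilon)/\varepsilon$. By symmetry and interpolation, $P_\varepsilon$ is a contraction on $L^\infty$ and on $L^2$. So $K^\varepsilon$ is bounded, symmetric and nonnegative on $L^2$.

*Step 1: Nonexpansiveness.* For two solutions, put $w=u-\tilde u$ and $\zeta=\xi-\tilde\xi$. Then $w\zeta\ge0$ pointwise. Hence $\sigma=\operatorname{sign}(w+\zeta)$ satisfies $\sigma w=|w|$ and $\sigma\zeta=|\zeta|$. Consequently,

$$\langle\sigma,K\zeta\rangle=\lim_{\varepsilon\to0}\frac1\varepsilon\big(\|\zeta\|_1-\langle\sigma,P_\varepsilon\zeta\rangle\big)\ge0 .$$

Testing $w+hK\zeta=g-\tilde g$ with $\sigma$ gives $\|w\|_1\le\|g-\tilde g\|_1$.

*Step 2: Existence.* Let $\xi_\varepsilon$ minimize $\frac h2\langle\xi,K^\varepsilon\xi\rangle-\langle\xi,g\rangle$ over the weak-$*$ compact set $\{\psi_-\le\xi\le\psi_+\}$. Then $u_\varepsilon=g-hK^\varepsilon\xi_\varepsilon$ satisfies $\xi_\varepsilon\in\partial\mathcal H(u_\varepsilon)$.

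On $\{u_\varepsilon>0\}$ we have $\xi_\varepsilon=\psi_+$. Positivity of $P_\varepsilon$ therefore gives $K^\varepsilon\xi_\varepsilon\ge K^\varepsilon\psi_+$ there. The set $\{u_\varepsilon<0\}$ is treated in the same way. Thus $u_\varepsilon$ satisfies (A.1) with $K^\varepsilon$ in place of $K$.

Since $K^\varepsilon\psi_\pm\to K\psi_\pm$ in $L^1$, the functions $u_\varepsilon$ are uniformly integrable. Along a sequence $\varepsilon\to0$, we have $u_\varepsilon\rightharpoonup u$ in $L^1$ and $\xi_\varepsilon\rightharpoonup\xi$ weakly-$*$ in $L^\infty$. The limit $u$ satisfies (A.1).

Write $\bar P_\varepsilon=\varepsilon^{-1}\int_0^\varepsilon P_s\,\mathrm ds$. Then $K^\varepsilon\xi_\varepsilon=K\bar P_\varepsilon\xi_\varepsilon$, and $\bar P_\varepsilon\xi_\varepsilon\rightharpoonup\xi$ in $L^1$ by symmetry. The graph of $K$ is weakly closed, so $\xi\in D(K)$ and $u=g-hK\xi$.

Nonnegativity of $K^\varepsilon$ gives

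$$\langle\xi_\varepsilon,K^\varepsilon\xi_\varepsilon\rangle\ge2\langle\xi_\varepsilon,K^\varepsilon\xi\rangle-\langle\xi,K^\varepsilon\xi\rangle\longrightarrow\langle\xi,K\xi\rangle .$$

Hence $\mathcal H(u)\le\liminf\langle\xi_\varepsilon,u_\varepsilon\rangle\le\langle\xi,u\rangle$. This means that $\xi\in\partial\mathcal H(u)$.

*Step 3: Density.* Let $(u_h,\xi_h)$ solve (2.1) for a fixed $g$. Let $\sigma=1$ on $\{g\ge0\}$ and $\sigma=-1$ elsewhere. By (A.1),

$$|g-u_h|\le\sigma(g-u_h)+2h\big(|K\psi_+|+|K\psi_-|\big),$$

and for $h\le1$ the functions $|g-u_h|$ have a common integrable majorant.

For $\phi\in D(K)\cap L^\infty$, we have $\langle\phi,g-u_h\rangle=h\langle K\phi,\xi_h\rangle\to0$ as $h\to0$. The functions $\phi=\bar P_\varepsilon\sigma$ are bounded by $1$ and converge to $\sigma$ in $L^1$. Using the majorant, we obtain $\langle\sigma,g-u_h\rangle\to0$. Thus $u_h\to g$ in $L^1$, which proves density. ∎
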